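# Optimal nonlinear readout of entangled states in logarithmic time with one linear control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear readout protects entanglement-enhanced sensing against detection noise. Cao *et al.* realized it in a spin-1 condensate by modulating only the quadratic Zeeman shift, along a profile found by reinforcement learning, and measured a gain of 6.97 dB. We prove that, in the lossless model of that experiment, the same control and the same observable asymptotically reach a gain of $N/2$ for $N$ atoms. This is the largest gain that conservation of magnetization allows. It is reached for any detection noise of $o(N)$ atoms, and a noise of 2% of $N$ costs 0.13 dB. Preparation and readout together take a time at most $\frac92\ln N$ in units of the inverse spin-exchange rate, and we show that logarithmic time is necessary. The interaction is never reversed or modulated. For spin-1/2 atoms the same construction attains the Heisenberg limit.

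---

*Introduction.—* Entangled probes can beat the standard quantum limit (SQL) [1], but the most sensitive ones store the signal in differences of single atoms. A nonlinear readout magnifies these differences before detection, usually by reversing the entangling interaction [2]. Cao *et al.* [3] avoided the reversal with reinforcement learning (RL). Their policy modulates one linear field and steers a spin-1 condensate to an unstable fixed point. This leaves open how much gain such restricted control can deliver, and how fast.

Related work answers parts of this question. A spin-nematic echo reached a measured gain of 15.6 dB [4], but it relies on weak depletion, which keeps the gain far below $N$. Cyclic dynamics avoids reversal, and for spin-1/2 it gives Heisenberg scaling close to the quantum Cramér-Rao bound of a quench-generated probe [5]. Haine's readout tolerates noise proportional to $N$ [6], but needs time reversal and a twisting time proportional to $N$ at fixed mean-field interaction. Engineered three-body interactions produce cat-like states in logarithmic time [7]. Following Yin [8], Shou *et al.* proved that Greenberger-Horne-Zeilinger encoding takes logarithmic time when the two-body couplings are programmable [9].

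Here we obtain optimal sensitivity, tolerance to extensive noise and logarithmic duration together, with a fixed interaction and one bounded linear control. To our knowledge this combination has not been shown before. All results are analytic, and the proofs are in the Supplemental Material.

We use the model of Ref. [3], namely $N$ spin-1 atoms in one spatial mode [10] with

$$H=\frac{c_2}{2N}\mathbf L^2-q(t)N_0,\qquad c_2<0. \tag{1}$$

Here $\mathbf L$ is the collective spin, $N_0$ counts atoms in $m_F=0$, and $q$ is the quadratic Zeeman shift. The polar state $N_0=N$ evolves for a preparation time $t_p$, is rotated by $e^{-i\phi L_x}$, and evolves for a readout time $t_r$. Then $\rho_0=N_0/N$ is measured with added noise of variance $\sigma_n^2$. The sensitivity is

$$(\Delta\phi)^2=\frac{(\Delta\rho_0)^2+\sigma_n^2}{|\partial_\phi\langle\rho_0\rangle|^2}, \tag{2}$$

and the gain over the three-mode SQL is $1/[4N(\Delta\phi)^2]$. Since $H$ conserves $L_z$, every probe has $L_z=0$ and quantum Fisher information $2\langle\mathbf L^2\rangle$. Every protocol therefore obeys

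$$(\Delta\phi)^2\ge\frac1{2N(N+1)}, \tag{3}$$

the Cramér-Rao bound of the balanced Dicke state [11].

*Dynamics on the separatrix.—* At $q=|c_2|$ the polar state is a saddle point. In the Cartesian spin basis its separatrix consists of the spinors

$$\frac{n+ie}{\sqrt2},\qquad n=\omega\operatorname{sech}s-e\tanh s, \tag{4}$$

where $e$ is the quantization axis and $\omega\perp e$ is a unit vector. The coordinate $s$ advances at the rate $|c_2|$. Both ends $s\to\pm\infty$ are the polar state. At $s=0$ the atoms are fully magnetized in the transverse plane, and we call this circle the Dicke ring.

We describe a superposition of the product states (4) by a *profile* $\psi(\xi)$, with $\xi=e^s\omega\in\mathbb R^2$. As $N\to\infty$ the many-body evolution obeys three rules.

1. **Revolution.** A time $\ln(4N)/|c_2|$ at $q=|c_2|$ maps $\psi$ to $\mathcal F\mathcal I\psi$. Here $\mathcal I$ is the inversion $\xi\to\xi/|\xi|^2$ and $\mathcal F$ is the Fourier transform. A fixed change of this time rescales $\xi$.
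2. **Mask.** A modulation of $q$ of order $|c_2|/N$, applied while the state crosses the ring, multiplies $\psi$ by a phase $e^{i\mu(s)}$. Any function $\mu$ can be approximated.
3. **Encoding.** The rotation by $\phi=\theta/N$ multiplies $\psi$ by $e^{-i\theta\omega_1\operatorname{sech}s}$.

The reconstruction of wave packets on a homoclinic loop was studied by Paul for one degree of freedom [12], and rule 1 is its counterpart here. Rules 1 and 2 turn the condensate into an optical bench of lenses and round phase plates, so we can borrow beam-shaping ideas from optics [13]. The magnetization $L_z$ plays the role of the beam's orbital angular momentum. Only the Fourier transform distinguishes its values, and that transform takes place at the unstable point that RL selected in Ref. [3].

*Readout protocol.—* We convert the parity of $L_z$ into the value of $\rho_0$. Parity is a known optimal signal [14], and sending the two parities to opposite poles is the idea of Ref. [6]. Our sequence crosses the ring five times.

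1. The first mask acts as a conical lens. It makes the next profile a thin annulus at $|\xi|=1$, which has nearly the Fisher information of the Dicke state.
2. The phase is encoded at the second crossing. The probability of even $L_z$ becomes
$$p(\theta)=\tfrac12[1+J_0(2\theta)],\qquad \theta=N\phi. \tag{5}$$
3. The masks at the second and third crossings produce a special radial shape. One revolution later, its even part lies inside a certain circle and its odd part lies outside.
4. The fourth mask is a conical lens on the outer region only.
5. At the fifth crossing the odd part is on the ring, while the even part is still near the polar state. We switch to $q=-|c_2|$, which carries the ring to $\rho_0=0$ and leaves the polar state at $\rho_0=1$.

**Theorem 1.** *For every $\epsilon>0$ and all $N\ge N_\epsilon$ there is a piecewise constant $q(t)$ with*

$$|q|\le2|c_2|,\qquad |c_2|t_p\le\tfrac32\ln N,\qquad |c_2|t_r\le3\ln N,$$

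*such that, for all $|\theta|\le1$, the quantities $\langle\rho_0\rangle-p$, $\langle\rho_0^2\rangle-p$ and $\partial_\theta\langle\rho_0\rangle-p'$ have modulus at most $\epsilon$.*

The pulse shapes do not depend on $N$, which sets only their amplitude and the waiting times. Inserting the theorem into Eq. (2) gives, for $\theta\ne0$ and $\epsilon\to0$,

$$N^2(\Delta\phi)^2\to\frac{1-J_0^2(2\theta)+4\sigma_n^2}{4J_1^2(2\theta)}=\frac12+\frac{\theta^2}8+\frac{\sigma_n^2}{\theta^2}+O(\theta^4+\sigma_n^2). \tag{6}$$

At $\theta^2=2\sqrt2\,\sigma_n$ this becomes

$$(\Delta\phi)^2=\frac{1+\sqrt2\,\sigma_n+O(\sigma_n^2)}{2N^2}. \tag{7}$$

For $\sigma_n=0.02$, the value in the noisy training of Ref. [3], Eq. (6) lies 0.13 dB from the bound (3). If $\sigma_n\to0$, however slowly, we can let $\epsilon$ and $\theta$ tend to zero slowly with $N$. The bound is then attained asymptotically.

The duration is optimal up to a constant factor.

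**Theorem 2.** *For every $N$ and every $q(t)$, of any strength,*

$$(\Delta\phi)^2\ge\frac{e^{-2|c_2|t_p}}{8N},\qquad \Delta\phi\ge\frac{\sigma_n}2\,e^{-3(1+1/N)|c_2|t_r}. \tag{8}$$

*The second bound holds for an arbitrary probe state.*

Thus $\Delta\phi=O(1/N)$ at fixed $\sigma_n>0$ requires $|c_2|t_p\ge\frac12\ln N-O(1)$ and $|c_2|t_r\ge\frac13\ln N-O(1)$. This applies to every learned policy as well.

Theorem 1 is asymptotic. We have not estimated $N_\epsilon$, and we expect it to be very large for our masks. If the time limit is dropped, however, Eq. (6) holds at every $N$ for the exact Dicke probe, up to $O(1/N)$ (Sec. VI). At the probe size $N=10400$ of Ref. [3], with $\sigma_n=0.02$, Eq. (6) corresponds to 37 dB.

These statements assume ideal control and no loss. With one-body loss at rate $\gamma$, no atom is lost with probability $e^{-\gamma N(t_p+t_r)}$, so Theorem 1 persists if $\gamma N\ln N/|c_2|\to0$. The apparatus of Ref. [3] has $\gamma N/|c_2|\approx23$. We therefore make no claim to exceed the measured gains of Refs. [3,4] in those experiments.

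In conclusion, restricting the control to the quadratic Zeeman shift asymptotically costs no sensitivity relative to an ideally detected Dicke state, even with a coarse detector and only logarithmic time. Section VII extends the construction to spin-1/2 atoms, where it is optimal at every noise level.

---

# Supplemental Material

We present (i) the states on the separatrix in Sec. I; (ii) the evolution rules in Sec. II; (iii) the elements of the protocol in Sec. III; (iv) the proofs of Theorems 1 and 2 in Secs. IV and V; (v) the result at finite $N$ in Sec. VI; and (vi) the spin-1/2 case in Sec. VII.

## I. States on the separatrix

### 1. Notation

Set $|c_2|=1$. In terms of the Zeeman modes $a_{m_F}$, define

$$b_0=a_0,\qquad b_1=-i(a_1+a_{-1})/\sqrt2,\qquad b_2=(a_{-1}-a_1)/\sqrt2 .$$

Put $A=\sum_jb_j^2$ and $\mathcal N=N-N_0$. Then $\mathbf L^2=N(N+1)-A^\dagger A$. Up to an additive constant in the Hamiltonian,

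$$H(q)=\frac{A^\dagger A}{2N}+q\mathcal N-\frac{N-1}2,\qquad G\equiv L_x=i(b_0^\dagger b_1-b_1^\dagger b_0). \tag{S1}$$

We allow $d$ modes besides $b_0$, with $d=2$ for spin 1 and $d=1$ for Sec. VII. Dot products are bilinear, and $e$ is the unit vector of mode 0.

For $z\in\mathbb C^{d+1}$ let $F(z)=(z\cdot b^\dagger)^N|\mathrm{vac}\rangle/\sqrt{2^NN!}$. For $n$ on the unit sphere $S^d$, with $u=n\cdot e$, define

$$\Phi(n)=e^{iNu/2}F(n+ie),\qquad |n\rangle=(1+iu)^{1/2}\Phi(n).$$

The variable $\xi=e^s\omega\in\mathbb R^d$ is the stereographic coordinate of $n$. A profile $\psi\in L^2(\mathbb R^d)$ corresponds unitarily to the function $f(n)=[(1+|\xi|^2)/2]^{d/2}\psi(\xi)$ on $S^d$. Its many-body state is

$$\Psi_N\psi=2^{-1/4}\Big(\frac N{4\pi}\Big)^{d/4}\int_{S^d}f(n)\,|n\rangle\,d\Omega. \tag{S2}$$

Superposing coherent states along classical orbits is a standard device [15]. We call $\psi$ *regular* if it is smooth with compact support in $\mathbb R^d\setminus\{0\}$.

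### 2. Norm

**Lemma 1.** *The maps $\Psi_N$ are uniformly bounded, and $\langle\Psi_N\psi,\Psi_N\psi'\rangle\to\langle\psi,\psi'\rangle$.*

*Proof.* With $\delta=n'-n$ and $\delta_0=\delta\cdot e$,

$$\langle\Phi(n),\Phi(n')\rangle=\Big[\Big(1-\frac{\delta^2}4-\frac{i\delta_0}2\Big)e^{i\delta_0/2}\Big]^N .$$

Since $\delta_0^2\le\delta^2$, the squared modulus of the bracket is at most $1-\frac14\sin^2\alpha$, where $\alpha$ is the angle between $n$ and $n'$. Hence $\int|\langle n|n'\rangle|\,d\Omega'=O(N^{-d/2})$ uniformly in $n$. The Schur test gives the uniform bound.

It now suffices to treat regular profiles. The bracket has modulus 1 only for $n=n'$ or for the pair of poles, so only the diagonal contributes. There its logarithm is $-\delta^2/4+\delta_0^2/8+O(|\delta|^3)$. To leading order, $\delta_0^2$ is $1-u^2$ times the squared meridional component of $\delta$. The Gaussian integral is thus $(4\pi/N)^{d/2}\sqrt{2/(1+u^2)}$. Multiplying by $|1+iu|$ and by the squared prefactor of (S2) gives 1. ∎

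### 3. Action of the Hamiltonian

Let $\Lambda=-i(\xi\cdot\nabla+d/2)$. It generates the dilations $\mathcal D_t=e^{-it\Lambda}$, with $\mathcal D_t\psi(\xi)=e^{-td/2}\psi(e^{-t}\xi)$.

**Lemma 2.** *For regular $\psi$, and with $z=n+ie$,*

$$H(1)\Psi_N\psi=\Psi_N\Big(\Lambda+\frac{\mathcal R}N\Big)\psi,\qquad \frac{b_j^\dagger b_k}N\Psi_N\psi=\Psi_N\Big(\frac{\bar z_jz_k}2+\frac{\mathcal R_{jk}}N\Big)\psi. \tag{S3}$$

*Acting on $f$, the operators $\mathcal R$ and $\mathcal R_{jk}$ are differential operators of order at most two and one. Their coefficients are smooth on all of $S^d$ and independent of $N$.*

*Proof.* We have $A^\dagger AF=(z\cdot z)\nabla_z^2F$ and $b_j^\dagger b_kF=z_k\partial_jF$. Near the sphere write $z=\lambda(n+ie)$, with $n$ complex and $n\cdot n=1$. Then $\lambda$ solves $z\cdot z-2i\lambda z_0-2\lambda^2=0$. Because $1+iu\ne0$, it is locally holomorphic in $z$, with $\nabla\lambda=n/(1+iu)$.

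By homogeneity $F(z)=e^{NW}\Phi(n)$, where $W=\ln\lambda-iu/2$. Differentiating $u=z_0/\lambda-i$ gives $\nabla W=(n-ie)/(2\lambda)$. Let $V=\partial_s$ be the tangent vector field $un-e$. At $\lambda=1$,

$$z\cdot z=2iu,\qquad(\nabla W)^2=-\frac{iu}2,\qquad\nabla^2W=\frac{d-1}2+\frac{iu}{1+iu}.$$

On functions of $n$,

$$\nabla W\cdot\nabla=\frac{iV}{1+iu},\qquad\partial_0=-\frac V{1+iu}.$$

It follows that

$$\frac{A^\dagger A}{2N}\Phi=\Big[\frac{Nu^2}2-\frac{2u}{1+iu}V+iu\nabla^2W+\frac{iu}N\nabla_z^2\Big]\Phi,$$

$$\mathcal N\Phi=\Big[\frac{N(1-u^2)}2+\frac{u+i}{1+iu}V\Big]\Phi .$$

On functions of $n$, the operator $\nabla_z^2$ is a smooth second-order operator on the sphere, independent of $N$. The terms of order $N$ cancel in (S1), leaving

$$H(1)\Phi=\Big[iV+\frac{i\,d\,u}2+\frac{1-u^2}{2(1+iu)}+\frac{iu}N\nabla_z^2\Big]\Phi .$$

Since $Vu=u^2-1$, the third term equals $iV\ln(1+iu)^{1/2}$. The prefactor in $|n\rangle$ absorbs it. Apart from the $1/N$ term, $H(1)$ therefore acts on $|n\rangle$ as $i(V+\frac12\operatorname{div}V)$, because $\operatorname{div}V=d\,u$.

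Integration by parts in (S2) turns this into $-i(V+\frac12\operatorname{div}V)$ acting on $f$, which is $\Lambda$ acting on $\psi$. The second identity follows in the same way from $\partial_jW=\bar z_j/2$. ∎

In particular, to leading order $\mathcal N/N$ multiplies the profile by $\frac12\operatorname{sech}^2s$, and $G/N$ multiplies it by $\omega_1\operatorname{sech}s$.

## II. Evolution rules

### 1. Passage through the polar state

Dropping mode 0 embeds the $N$-atom space in the Fock space of the other $d$ modes. We extend $H$ by zero on the complement. Write $b_j=e^{-i\pi/4}(X_j+iP_j)/\sqrt2$, and let $|\psi\rangle$ be the vector with $X$ wave function $\psi$. The polar state is the Gaussian vacuum.

Define $\tau=\frac12\ln(4N)$ and $\mathcal I\psi(\xi)=|\xi|^{-d}\psi(\xi/|\xi|^2)$. Let $\mathcal F$ be the unitary Fourier transform with kernel proportional to $e^{-i\xi\cdot\xi'}$. The symbol $\simeq$ means that the norm of the difference tends to zero as $N\to\infty$, up to a phase factor independent of $\psi$.

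**Lemma 3.** *For every profile $\psi$ and fixed real $t$,*

$$e^{-iH(1)t}\Psi_N\psi\simeq\Psi_N\mathcal D_t\psi,\qquad e^{-iH(1)\tau}|\psi\rangle\simeq\Psi_N\psi,\qquad e^{-iH(1)\tau}\Psi_N\psi\simeq|\mathcal F\mathcal I\psi\rangle .$$

*Proof.* By Lemma 1 we may take $\psi$ regular. We combine three estimates.

(a) *Along the separatrix.* On the sphere, $\mathcal D_t\psi$ varies on the length scale $e^{-|t|}$, so $\|\mathcal R\mathcal D_t\psi\|\le Ce^{2|t|}$. Lemmas 1 and 2 and Duhamel's formula give

$$\big\|e^{-iH(1)t}\Psi_N\psi-\Psi_N\mathcal D_t\psi\big\|\le C'e^{2|t|}/N. \tag{S4}$$

This proves the first claim. At $|t|=\tau-r$ the error is $O(e^{-2r})$, uniformly in $N$.

(b) *Near the polar state.* On vectors with finitely many excitations, $H(1)$ converges to $\frac12\sum_{j\ge1}(b_j^2+b_j^{\dagger2})=\frac12(X\cdot P+P\cdot X)$. These vectors form a core for the limit, so the unitary groups converge strongly [16]. Thus $e^{-iH(1)r}|\psi\rangle\to|\mathcal D_r\psi\rangle$ for fixed $r$ and any profile.

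(c) *Matching.* Let the transverse part of $n$ be $x/\sqrt N$, with $x$ in a compact set, so that $u=\pm1+O(1/N)$. The vacuum component of $\Phi(n)$ has phase $N[\arg(u+i)+u/2]$. This is stationary at $u=\pm1$, so it is asymptotically independent of $x$.

Apart from that phase, $\Phi(n)$ converges to the coherent state of amplitude $x/(i\pm1)$. Its center is $(X,P)=(x,0)$ for $u=1$ and $(0,-x)$ for $u=-1$. Inserting these Gaussians into (S2) gives, for regular $g$,

$$\Psi_N\mathcal D_{-\tau}g\simeq|e^{\nabla^2/2}g\rangle,\qquad\Psi_N\mathcal I\mathcal D_{-\tau}g\simeq|\mathcal Fe^{\nabla^2/2}g\rangle. \tag{S5}$$

For $g=\mathcal D_r\psi$ or $g=\mathcal D_r\mathcal I\psi$, omitting $e^{\nabla^2/2}$ costs $O(e^{-2r})$ in norm.

For the second claim, use (b) for a time $r$, then the first relation of (S5), then (S4) for the time $\tau-r$. For the third claim, use (S4) for the time $\tau-r$, then the second relation of (S5), then (b). The identities needed are $\mathcal D_{\tau-r}=\mathcal I\mathcal D_{-\tau}\mathcal D_r\mathcal I$ and $\mathcal D_r\mathcal F\mathcal D_r=\mathcal F$. In both cases the upper limit of the error as $N\to\infty$ is $O(e^{-2r})$, and $r$ is arbitrary. ∎

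For any fixed $K>0$, waiting a time $\ln(4N/K)$ therefore acts on profiles as

$$\mathcal T_K=\mathcal D_{-\ln K}\,\mathcal F\mathcal I .$$

This is rule 1.

### 2. Masks and phase encoding

Place $t=0$ at a crossing and take $q=1+\kappa(t)/N$, where $\kappa$ is a step function supported in $[-T,T]$. By Lemma 2 and Duhamel's formula, a regular profile evolves, up to an error $O(1/N)$, according to

$$i\partial_t\psi=\big[\Lambda+\tfrac12\kappa(t)\operatorname{sech}^2s\big]\psi .$$

The propagator across the window is $\mathcal D_Te^{i\mu}\mathcal D_T$, with

$$\mu(s)=-\frac12\int\kappa(t)\operatorname{sech}^2(s+t)\,dt. \tag{S6}$$

The modulation is thus equivalent to a mask $e^{i\mu}$ applied at $t=0$.

The functions (S6) are dense in $C_0(\mathbb R)$. Indeed, a finite measure that annihilates them all has zero convolution with $\operatorname{sech}^2$. The Fourier transform of $\operatorname{sech}^2$ is $\pi k/\sinh(\pi k/2)$, which never vanishes, so the measure is zero.

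Every measurable real function is an almost-everywhere limit of functions in $C_0(\mathbb R)$. By dominated convergence, every radial phase mask is a strong limit of realizable masks. This is rule 2.

The same Duhamel argument applied to $e^{-i\theta G/N}$ gives rule 3. The encoding is a multiplication at $t=0$, so it commutes with the mask of that crossing.

## III. Elements of the protocol

Write a profile as $R^{-(d-1)/2}g(R)Y(\omega)$, with $R=|\xi|$ and $g\in L^2(0,\infty)$, and abbreviate it as $gY$. For $d=2$, the angular harmonics of order $m\ge0$ have $L_z=\pm m$. For $d=1$, the orders $m=0,1$ are the even and odd functions of $\omega=\pm1$.

Masks, dilations and $\mathcal I$ act on $g$ independently of $m$. The Fourier transform acts on $g$ through the kernel $(-i)^m\sqrt{PR}\,J_{m+d/2-1}(PR)$, where $P$ is the output radius. For large argument,

$$\sqrt x\,J_{m+d/2-1}(x)=\sqrt{\frac2\pi}\cos\Big(x-\frac{m\pi}2-\beta\Big)+O(1/x),\qquad\beta=\frac{(d-1)\pi}4. \tag{S7}$$

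We will use the fact that almost-everywhere convergence together with convergence of norms implies convergence in $L^2$.

### 1. Conical lens

**Lemma 4.** *For every profile $\psi$, as $K\to\infty$, the weight of $\mathcal T_Ke^{iK/|\xi|}\psi$ concentrates at $|\xi|=1$. The weight of $\mathcal T_K\psi$ concentrates at $\xi=0$.*

*Proof.* For regular $\psi$ we have $\|(1+K^{-2}\nabla^2)e^{iK|\xi|}\mathcal I\psi\|=O(1/K)$. The map $\mathcal D_{-\ln K}\mathcal F$ turns $1+K^{-2}\nabla^2$ into multiplication by $1-|\xi|^2$. Density gives the first claim. The second profile is a fixed function contracted by the factor $K$. ∎

### 2. Radial shaping

**Lemma 5.** *Let $g,h$ be unit radial functions and $\delta>0$. There are masks $M_K,M_K'$ such that, for every unit $Y$,*

$$\limsup_{K\to\infty}\|M_K'\mathcal T_KM_K(gY)-hY\|\le\delta .$$

*Proof.* Inversion maps masks to masks, so we work with $\tilde g=\mathcal Ig$. The masks can absorb the phases of $\tilde g$ and $h$. At a cost $\delta$, we may then assume that each is smooth and positive on a compact interval in $(0,\infty)$ and zero elsewhere. By density it suffices to take $Y$ a finite sum of harmonics.

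Define the increasing function $S'$ by

$$\int_0^R\tilde g^2=\int_0^{S'(R)}h^2 .$$

Then $\tilde g^2=h(S')^2S''$. Choose $M_K$ so that the input of $\mathcal F$ is $\tilde g\,e^{iKS}$.

Let $P$ be interior to the support of $h$. Only one exponential in (S7) has a stationary point, and its factor $i^m$ cancels $(-i)^m$. The output is

$$e^{i\beta}\sqrt{\frac K{2\pi}}\int\tilde g(R)\,e^{iK[S(R)-PR]}dR+o(1).$$

By stationary phase at $S'(R)=P$, this equals $h(P)$ times a phase independent of $m$, up to $o(1)$. Let $M_K'$ remove that phase. The pointwise limit $h$ carries the full norm, so the convergence holds in $L^2$. ∎

### 3. Parity sorter

The next construction is suggested by the classical discontinuous integrals of $J_m(PR)\sin R$ [17].

**Lemma 6.** *For every $\delta>0$ and $m_{\max}$ there are a unit radial function $h$ and a radius $K$ with the following property. For every unit harmonic $Y$ of order $m\le m_{\max}$, the profile $\mathcal T_1(hY)$ has weight at least $1-\delta$ in $|\xi|<K$ if $m$ is even, and in $|\xi|>K$ if $m$ is odd.*

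*Proof.* For a real unit vector $v\in L^2(0,\infty)$, take

$$\mathcal Ih=\sqrt2\,v(R)\sin(KR-\beta+\pi/4).$$

Its norm tends to 1 as $K\to\infty$ by the Riemann-Lebesgue lemma. Put $P=K+y$. For smooth compactly supported $v$, Eq. (S7) shows that the radial output converges pointwise to

$$\frac{(-i)^m}{\sqrt\pi}\int_0^\infty v(R)\sin\Big(\frac\pi4+\frac{m\pi}2-yR\Big)dR. \tag{S8}$$

By Plancherel's theorem this function of $y\in\mathbb R$ has norm 1. The convergence therefore holds in $L^2$, and it extends to all $v$ by density.

Call the function (S8) at $m=0$ $w(y)$. Up to constant phases, every even $m$ gives $w(y)$ and every odd $m$ gives $w(-y)$. It remains to make $w$ small on $y>0$.

Choose $v\propto R^{\eta-1/2}e^{-R}$ with small $\eta>0$. Euler's integral gives

$$w(y)=c_\eta\,\frac{\sin[\pi/4-(\eta+\frac12)\arctan y]}{(1+y^2)^{(2\eta+1)/4}},\qquad c_\eta^2=\frac{4^\eta\,\Gamma(\eta+\frac12)^2}{\pi\,\Gamma(2\eta)}=O(\eta).$$

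For $y>0$ the sine has modulus at most $\frac12\operatorname{arccot}y+\frac\pi2\eta$. Moreover,

$$\int_0^\infty\frac{\operatorname{arccot}^2y}{\sqrt{1+y^2}}\,dy<\infty,\qquad\int_0^\infty\frac{dy}{(1+y^2)^{\eta+1/2}}\le1+\frac1{2\eta}.$$

Hence $\int_0^\infty w^2dy=O(\eta)$. Take $\eta$ small, then $K$ large, and normalize $h$. ∎

## IV. Proof of Theorem 1

Fix $\delta>0$ and let $|\theta|\le2$. All parameters below are chosen in the order given, before $N\to\infty$. The profiles that occur form compact sets as $\theta$ varies, so the strong limits above are uniform in $\theta$.

### 1. Final stage

The mean-field equation for a unit spinor $\zeta$ is

$$i\dot\zeta=(\zeta\cdot\zeta)\bar\zeta-q\zeta_0e .$$

At $q=1$, substitution shows that $\zeta=(n+ie)/\sqrt2$ with $\dot n=un-e$ is a solution. This is the separatrix (4).

In the plane spanned by $\omega$ and $e$, changing $q$ to $-1$ interchanges the roles of these two vectors, up to a global phase. The ring point $\omega+ie=-i(-e+i\omega)$ lies at $s=0$ on the interchanged separatrix. It therefore evolves with $\rho_0(t)=\frac12\operatorname{sech}^2t$. The polar state is stationary.

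Choose $T_f$ with $\frac12\operatorname{sech}^2T_f<\delta$. By continuity there is $\ell\in(0,\frac12)$ such that a time $T_f$ at $q=-1$ gives

- $\rho_0>1-\delta$ when starting from $|\xi|<\ell$;
- $\rho_0<\delta$ when starting from $\big||\xi|-1\big|<\ell$.

### 2. The five crossings

At time $\tau$ the profile is the vacuum Gaussian, by Lemma 3. Apply the mask $e^{iK_1/|\xi|}$ and the revolution $\mathcal T_{K_1}$. The result is $gY_0$, with $Y_0$ the constant unit harmonic.

By Lemma 4, $g$ concentrates at $s=0$. For large $K_1$, the encoded profile is therefore within $\delta$ of

$$g\,[\cos(\theta\omega_1)-i\sin(\theta\omega_1)]\,Y_0 .$$

The cosine contains the even harmonics. Its weight $p(\theta)$ is the angular average of $\cos^2(\theta\omega_1)$. This is Eq. (5) for $d=2$, and $\cos^2\theta$ for $d=1$.

Choose $m_{\max}$ so that the higher harmonics have norm below $\delta$. Take $h$ and a radius $K_3$ from Lemma 6. Use Lemma 5, with a large $K_2$, to turn $g$ into $h$ at the third crossing.

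After a revolution $\mathcal T_1$, the weight in $|\xi|<K_3$ is $p+O(\delta)$. Apply the mask equal to 1 in that region and to $e^{iK_4/|\xi|}$ outside it, followed by $\mathcal T_{K_4}$. Lemma 4 applies separately to the inner and outer parts. For large $K_4$, the fifth profile $\psi_f$ has weight $p+O(\delta)$ in $|\xi|<\ell$ and weight $1-p+O(\delta)$ in $\big||\xi|-1\big|<\ell$.

Finally, replace the four masks by realizable ones, changing $\psi_f$ by at most $\delta$. For large $N$ their windows are disjoint and $|q|\le2$. By Sec. II, the state at the fifth crossing is $\simeq\Psi_N\psi_f$. The durations are

$$t_p=3\tau-\ln K_1,\qquad t_r=6\tau-\ln(K_2K_4)+T_f .$$

They satisfy the stated bounds if $K_1\ge8$ and $K_2K_4\ge64e^{T_f}$, which we may assume.

### 3. Moments and slope

Repeated use of (S3), together with Lemma 1 and density, shows that every $k$-atom reduced density matrix of $\Psi_N\psi_f$ converges to

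$$\int|\psi_f(\xi)|^2\,\big(|\zeta\rangle\langle\zeta|\big)^{\otimes k}d\xi,\qquad\zeta=(n+ie)/\sqrt2 .$$

We now use the mean-field theorem for bounded two-body interactions scaled by $1/N$ [18]. It states that if all reduced density matrices converge in trace norm to those of a mixture of product states, the same holds at any fixed later time. The mixing measure is transported by the mean-field equation.

Applied to the final stage, this gives $\langle\rho_0^k\rangle=p+O(\delta)$ for $k=1,2$ and large $N$. The estimate is uniform in $\theta$, because $\|G\|=N$ makes the moments uniformly Lipschitz in $\theta$.

For the same reason $|\partial_\theta^2\langle\rho_0\rangle|\le4$, while $|p''|\le2$. Taylor's formula with step $\sqrt\delta$ gives $\partial_\theta\langle\rho_0\rangle=p'+O(\sqrt\delta)$ on $|\theta|\le1$. Taking $\delta$ small completes the proof. ∎

## V. Proof of Theorem 2

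Logarithmic lower bounds are known for related all-to-all tasks [8]. We derive the two needed here directly.

### 1. Preparation

Let $B_j=b_0^\dagger b_j$ and $\mathcal N_j=b_j^\dagger b_j$ for $j=1,2$. Then

$$B_jB_j^\dagger+B_j^\dagger B_j=2N_0\mathcal N_j+N_0+\mathcal N_j\le N(2\mathcal N_j+1).$$

Only the part $\sum_j(B_j^2+\mathrm{h.c.})/2N$ of $H$ changes $\mathcal N$. By the Cauchy-Schwarz inequality,

$$|\partial_t\langle\mathcal N\rangle|\le\frac2N\sum_j|\langle B_j^2\rangle|\le2\langle\mathcal N\rangle+2 .$$

Axial symmetry and Gronwall's inequality give $2\langle\mathcal N_1\rangle+1=\langle\mathcal N\rangle+1\le e^{2t_p}$. Since $G^2\le2(B_1B_1^\dagger+B_1^\dagger B_1)$, the quantum Fisher information is at most $8Ne^{2t_p}$. The Cramér-Rao bound gives the first inequality of (8).

### 2. Readout

Add one auxiliary atom, and define the exchange operator

$$E=\sum_{jk}b_j^\dagger b_k\otimes|k\rangle\langle j| .$$

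It is the sum of the swaps with the auxiliary atom and has eigenvalues $N$ and $-1$. Hence $\|[E,Q]\|\le(N+1)\|Q\|$ for every operator $Q$.

Let $\mathsf T$ denote transposition on the auxiliary atom. Up to a constant,

$$\tilde H=H+E^{\mathsf T}/N-q\,|0\rangle\langle0|$$

is the Hamiltonian of $N+1$ atoms with the same pair coupling. It is permutation invariant, so it commutes with $E$.

Let $O(t)$ be $\rho_0$ propagated back from the detection time, so that $\dot O=-i[H,O]$. Put $Z=[E,O]$. Since $[E^{\mathsf T},O]=Z^{\mathsf T}$,

$$\dot Z=-i[\tilde H,Z]+\frac iN[E,Z^{\mathsf T}].$$

The first term preserves the norm. The block matrix $Z^{\mathsf T}$ is a sum of three cyclic diagonals, each of norm at most $\|Z\|$. Thus $\|Z\|$ grows at a rate of at most $3(1+1/N)$.

At the detection time, $\|Z\|=\|[E,|0\rangle\langle0|-\frac12]\|/N\le1$. By (S1), $[G,O]$ is a combination of two blocks of $Z$ with coefficients of unit modulus. Therefore, for every probe,

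$$|\partial_\phi\langle\rho_0\rangle|\le\|[G,O]\|\le2e^{3(1+1/N)t_r}.$$

Equation (2) now gives the second inequality of (8). ∎

## VI. Finite atom number

We use a standard controllability theorem [19]. In finite dimensions, piecewise constant controls in an interval approximate every element of the connected Lie group generated by the drift and the control. The theorem gives no useful bound on the time.

In the sector $L_z=m$, label the Fock states by $\mathcal N=k$. A double commutator with $\mathcal N$ separates $A^\dagger A$ into its diagonal part and its pair-creation part.

The diagonal gap between $k$ and $k+2$ is $8k-4N+10$, independent of $m$. Adding a multiple of $\mathcal N$ makes these gaps positive and distinct. Repeated commutators therefore isolate, for each $k$, the operators $\sum_mg_{km}\sigma^x_{km}$ and $\sum_mg_{km}\sigma^y_{km}$. The Pauli matrices act on the transition $k\leftrightarrow k+2$ in sector $m$, and

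$$g_{km}^2=(N-k)(N-k-1)\,[(k+2)^2-m^2].$$

Further commutators generate all odd powers of $g_{km}$. These couplings are nonzero and differ for different $|m|$, so Vandermonde's determinant isolates each $|m|$. Neighboring transitions generate the special unitary algebra of a sector. Thus different $|m|$ can be controlled independently, while $m$ and $-m$ evolve identically.

We can therefore prepare the Dicke state $|L=N,m=0\rangle$ to any accuracy. After the rotation, each sector contains only the vector $|N,m\rangle$. Map it to $\rho_0=1-|m|/N$ for even $m$, and to $\rho_0\le1/N$ for odd $m$.

The probability of even $m$ is $\frac12[1+P_N(\cos2\phi)]$, with $P_N$ the Legendre polynomial. At fixed $\theta$, this function and its $\theta$ derivative agree with Eq. (5) up to $O(1/N)$. Also $\langle m^2\rangle=\frac12N(N+1)\sin^2\phi=O(1)$, so the offsets from $\rho_0=0,1$ change the moments and the slope by $O(1/N)$. Equation (6) follows with that error.

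## VII. Extension to a spin-1/2 system

Reference [3] also considers $H=\chi J_z^2+\Omega(t)J_x$, with $\chi>0$ and all spins initially along $x$. Take $d=1$, let $b_0$ be the mode polarized along $x$, and choose the phase of $b_1$ so that $G=2J_z$. Then

$$A^\dagger A=N^2-4J_z^2,\qquad\rho_0=\frac12+\frac{J_x}N .$$

With $|c_2|=N\chi/2$ and $q=\Omega$, Eq. (S1) equals $-H$ up to a constant. Complex conjugation in the $J_z$ basis removes the sign and only reverses $\phi$.

For the encoding $e^{-i\phi J_z}$ we have $\theta=N\phi/2$. Sections I–IV prove Theorem 1 with $p=\cos^2\theta$, in a total time at most $9\ln N/(N\chi)$. At $\theta=\pi/4$ this gives

$$N^2(\Delta\phi)^2\to1+4\sigma_n^2 .$$

No probe or unitary readout does better in Eq. (2). The uncertainty relation gives $|\partial_\phi\langle\rho_0\rangle|\le N\Delta\rho_0$, and $\Delta\rho_0\le\frac12$. Together these imply $N^2(\Delta\phi)^2\ge1+4\sigma_n^2$. The protocol is therefore asymptotically optimal at every noise level, and it reaches the Heisenberg limit as $\sigma_n\to0$.
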